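\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xhdr}[1]{\paragraph{#1.}}

\title{Bounding the payoff of a biased applicant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A student who fears rejection may choose her college applications badly, however
many she is allowed to send. Kleinberg, Oren, Ryu and Tardos made this precise in
a model with a bias parameter $\gamma>0$. They proved that the expected quality
of the school a biased student attends stays a fixed distance below the ideal
value $1/2$, so that a rational student with a bounded number of applications does
strictly better. Their proof counts applications in two ranges of selectivity,
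using a nonlinear recurrence in one range and a pigeonhole argument in the other.

We prove the same theorem, for every $\gamma>0$, without counting applications. If
no application is worth withdrawing, a telescoping sum shows that the squared
values of the chosen schools add up to at most $1/\gamma$. The Cauchy--Schwarz
inequality then gives $\gamma V^2\le 1-2V$ for the expected quality $V$, and the
theorem follows. A variant of the same two steps improves the original numerical
bound for every $\gamma$. It also shows that, with unlimited applications and small
bias, the true loss has order $\sqrt\gamma$; the original lower bound has order
$\gamma$.
\end{abstract}

\section{Introduction}

A student applying to college must commit to a list of schools before she learns
how strong a candidate she is. A longer list protects her against this
uncertainty, because it is more likely to contain a school close to the best one
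that would take her. In the threshold model of Ali and Shorrer~\cite{AS}, with
schools filling the interval $[0,1]$ and the student's strength uniform on it, a
rational student with $k$ applications attends a school of expected quality
$k/(2(k+1))$. As $k$ grows she approaches $1/2$, which is what she would get if she
knew her strength in advance.

Kleinberg, Oren, Ryu and Tardos~\cite{KORT} asked what happens when rejections
hurt more than acceptances please. In their model an application to school $x$
carries an expected subjective cost $\gamma x^2(1-x)$, where $\gamma>0$ measures
the bias. Their main theorem \cite[Section~5.3]{KORT} says that no budget makes up
for this. The biased student's expected admissions outcome never exceeds a
constant $p(\gamma)<1/2$, and so a rational student with some fixed number
$k(\gamma)$ of applications outperforms her at every budget. This paper gives a
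short proof of that theorem.

\xhdr{Our approach: Adding up the applications}
The original proof first bounds the number of applications above a cutoff $c$,
and most of its work goes into that count. We bound a weighted sum over the whole
portfolio instead. An application to $x$ can help only when it succeeds, which
happens with probability $1-x$, and it then helps by at most the distance from $x$
down to the next school on the list. Its cost contains the same factor $1-x$.
Cancelling this factor shows that every chosen school $x$ has a gap of at least
$\gamma x^2$ beneath it. The gaps fit inside the unit interval, so
$\gamma\sum x^2\le1$. This is just the sum needed to apply Cauchy--Schwarz to the
student's payoff.

\xhdr{Our results: A short proof and the size of the loss}
This argument proves the theorem with $p(\gamma)=1/(1+\sqrt{1+\gamma})$
(Section~\ref{sec:main}). It uses no derivatives, no cutoff and no case
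distinctions. The sparsity of applications to selective schools, which was the
laborious step before, becomes a by-product that the proof does not need.

The same two steps, carried out with square roots, give the numerical bound
\[
  p(\gamma)=\frac12-\frac{4\sqrt\gamma}{9(4+\sqrt\gamma)}
\]
(Section~\ref{sec:size}). This is stronger than the constant produced by the proof
in~\cite{KORT} for every $\gamma>0$, and its distance from $1/2$ has the correct
order as $\gamma\to0$.

\section{Background \& motivation}

\subsection{Application portfolios and loss aversion}

Chade and Smith~\cite{CS} studied the choice of a batch of applications when
schools decide independently. Ali and Shorrer~\cite{AS} tied the decisions
together through a common score and showed that the student then wants both reach
and safety schools. The evenly spaced rational portfolio used below is due to them.
The behavioral term of~\cite{KORT} builds on the reference-dependent preferences
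of K\H{o}szegi and Rabin~\cite{KR}. Dreyfuss, Heffetz and Rabin~\cite{DHR} and
Meisner and von Wangenheim~\cite{MW} used such preferences to explain misreporting
in centralized mechanisms.

\subsection{The earlier proof}

The only previous proof of the theorem that we know is the one in
\cite[Sections 4 and 5]{KORT}. It has four stages. First-order conditions give a
quadratic recurrence for the schools, which shows that successive gaps grow while
the schools stay above $2/3$. The number of schools above $2/3$ is then bounded by
maximizing a rational function of the top school, with cases according to
$\gamma$. The number in $[c,2/3]$ is bounded by finding a school with close
neighbors and withdrawing that application. Finally, the payoff is split at $c$,
and the upper part is compared with an evenly spaced portfolio on $[c,1]$.

We take one idea from that proof: the comparison with the portfolio in which one
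application is withdrawn (Lemma~\ref{lem:withdraw}). In~\cite{KORT} it is combined
with a constant lower bound on the cost of an application, and such a bound is
unavailable near $0$ and $1$, where the cost vanishes. Our contribution is to see
that, after cancelling $1-x$, the comparison can be summed over all the schools,
and that the sum controls the payoff directly. The last step is in the spirit of
the classical use of H\"older's inequality to bound the error of a
quantizer~\cite{GN}; see~\cite{BYZ} for another economic problem in which a finite
menu is treated as a quantizer. Our proofs rely on no result from these papers.

\section{The model of a biased student}

We work in the model of~\cite{KORT}. The student's score is uniform on $[0,1]$.
School $x\in[0,1]$ is worth $x$ to her and admits her when her score is at least
$x$. She attends the best school that admits her, and receives $0$ if there is
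none. Applying to $x$ has expected subjective cost $\gamma x^2(1-x)$.

Schools $0$ and $1$ affect neither her expected payoff nor her cost, so we leave
them out and write a \emph{portfolio} as $1>x_1>\dots>x_n>0$. Put $x_0=1$ and
$x_{n+1}=0$, and define the \emph{gaps} $\Delta_i=x_{i-1}-x_i$ for
$1\le i\le n+1$. They sum to $1$. The student attends $x_i$ with probability
$\Delta_i$, so her \emph{true expected payoff} and her \emph{perceived utility} are
\[
  V=\sum_{i=1}^n x_i\Delta_i
  \qquad\text{and}\qquad
  U_\gamma=V-\gamma\sum_{i=1}^n x_i^2(1-x_i).
\]
A $\gamma$-biased student with budget $k$ chooses a portfolio that maximizes
$U_\gamma$ subject to $n\le k$.\footnote{Requiring exactly $k$ applications makes
no difference. Spare applications placed close to $0$ change $U_\gamma$ arbitrarily
little, so a maximizer among portfolios of size $k$ is also a maximizer among those
of size at most $k$.} We call a portfolio \emph{$\gamma$-optimal} if it is such a
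maximizer for some $k$. A rational student maximizes $V$. Throughout, $\gamma>0$.

\section{Two basic observations}

The first observation expresses the shortfall from $1/2$ in terms of the gaps.

\begin{lemma}\label{lem:gaps}
Every portfolio satisfies $\sum_{i=1}^{n+1}\Delta_i^2=1-2V$.
\end{lemma}
\begin{proof}
Sum the identity $\Delta_i^2=x_{i-1}^2-x_i^2-2x_i\Delta_i$ over $1\le i\le n+1$.
\end{proof}

In particular, a rational student with budget $k$ does best with $k+1$ equal gaps,
and her payoff is $\frac12-\frac1{2(k+1)}$.

The second observation, from \cite[Section~5.2]{KORT}, is that each application
must be worth its cost.

\begin{lemma}\label{lem:withdraw}
In a $\gamma$-optimal portfolio, $\gamma x_i^2(1-x_i)\le\Delta_i\Delta_{i+1}$ for
$1\le i\le n$.
\end{lemma}
\begin{proof}
Withdrawing the application to $x_i$ saves the cost $\gamma x_i^2(1-x_i)$. It
changes the outcome only when the student would have attended $x_i$. This event has
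probability $\Delta_i$, and on it her payoff falls by $x_i-x_{i+1}=\Delta_{i+1}$.
By optimality, the saving is at most the expected loss.
\end{proof}

\section{Sparse applications and limited payoff}\label{sec:main}

\subsection{A gap below every school}

\begin{proposition}\label{prop:squares}
In a $\gamma$-optimal portfolio, $\gamma x_i^2\le x_i-x_{i+1}$ for $1\le i\le n$.
Hence $\gamma\sum_{i=1}^n x_i^2\le1$.
\end{proposition}
\begin{proof}
Use $\Delta_i\le1-x_i$ in Lemma~\ref{lem:withdraw} and divide by $1-x_i>0$. Then
sum over $i$.
\end{proof}

\subsection{The payoff of a biased student}

\begin{theorem}[Kleinberg, Oren, Ryu and Tardos]\label{thm:main}
For each $\gamma>0$ there is a constant $p(\gamma)<\frac12$ such that a
$\gamma$-biased student has true expected payoff at most $p(\gamma)$, whatever her
budget. Hence there is a number $k(\gamma)$ such that a rational student with
$k(\gamma)$ applications does strictly better than a $\gamma$-biased student with
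unlimited applications.
\end{theorem}
\begin{proof}
By Cauchy--Schwarz, Proposition~\ref{prop:squares} and Lemma~\ref{lem:gaps},
\[
  \gamma V^2
  \;\le\;\Bigl(\gamma\sum_{i=1}^n x_i^2\Bigr)\Bigl(\sum_{i=1}^n\Delta_i^2\Bigr)
  \;\le\;1-2V .
\]
Therefore $V\le p(\gamma):=1/(1+\sqrt{1+\gamma})<\frac12$. The rational payoff
$\frac12-\frac1{2(k+1)}$ exceeds $p(\gamma)$ once $k$ is large enough.
\end{proof}

As in~\cite{KORT}, ``unlimited'' covers every finite budget and the limit
$k\to\infty$. One may also allow infinite portfolios. Finite total cost leaves only
finitely many schools in each interval $[\varepsilon,1-\varepsilon]$, so the
schools can be indexed in decreasing order by an interval of integers, and the
proof applies with the sums read as series.

Although we did not need them, the two sparsity phenomena of~\cite{KORT} can be
read off from Proposition~\ref{prop:squares}.

\begin{corollary}\label{cor:sparse}
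For any $c>0$, a $\gamma$-optimal portfolio has at most $1/(\gamma c^2)$ schools of
value $c$ or more. It has at most one school above $h(\gamma)$, where
$h(\gamma)=1-\gamma$ for $\gamma<\frac12$ and $h(\gamma)=1/(4\gamma)$ otherwise.
\end{corollary}
\begin{proof}
Each school $x_i\ge c$ contributes at least $c^2$ to $\sum x_i^2$. Also,
$x_2\le x_1-\gamma x_1^2\le\max_{x\in[0,1]}(x-\gamma x^2)=h(\gamma)$.
\end{proof}

\section{How much does a biased student lose?}\label{sec:size}

The proof of the theorem is complete, and we turn to the size of its constants.
For small $\gamma$, both the proof above and the one in~\cite{KORT} guarantee a
loss $\frac12-V$ of order $\gamma$, the latter with a better coefficient. Repeating
our two steps with square roots improves on both.

\subsection{A sharper bound}

\begin{proposition}\label{prop:sum}
In a $\gamma$-optimal portfolio, $\sum_{i=1}^n x_i\le 2/\sqrt\gamma$.
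\end{proposition}
\begin{proof}
Let $u_i=\sqrt{1-x_i}$, so that $0=u_0<u_1<\dots<u_{n+1}=1$. For $1\le i\le n$,
Lemma~\ref{lem:withdraw} reads
\[
  \gamma x_i^2u_i^2\le(u_i^2-u_{i-1}^2)(u_{i+1}^2-u_i^2)
  =u_i^2(u_{i+1}-u_{i-1})^2-(u_i^2-u_{i-1}u_{i+1})^2 .
\]
Hence $\sqrt\gamma\,x_i\le u_{i+1}-u_{i-1}$. The right-hand sides add up to
$u_{n+1}+u_n-u_1-u_0\le2$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} holds with
$p(\gamma)=\frac12-\frac{4\sqrt\gamma}{9(4+\sqrt\gamma)}$ and any integer
$k(\gamma)>\frac18+\frac{9}{2\sqrt\gamma}$.
\end{theorem}
\begin{proof}
The midpoints $z_i=(x_{i-1}+x_i)/2$ of the $n+1$ gaps add up to
$\frac12+\sum_{i=1}^n x_i$. We apply concavity of the square root on each gap, and
then Cauchy--Schwarz with Proposition~\ref{prop:sum} and Lemma~\ref{lem:gaps}:
\[
  \frac49=\Bigl(\int_0^1\!\sqrt s\,ds\Bigr)^2
  \le\Bigl(\sum_{i=1}^{n+1}\sqrt{z_i}\,\Delta_i\Bigr)^2
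  \le\Bigl(\frac12+\frac2{\sqrt\gamma}\Bigr)(1-2V).
\]
Thus
\begin{equation}\label{eq:sharp}
  \frac1{1-2V}\le\frac98+\frac9{2\sqrt\gamma},
\end{equation}
which rearranges to $V\le p(\gamma)$. For a rational student with budget $k$, the
left side of~\eqref{eq:sharp} equals $k+1$. This gives the stated $k(\gamma)$.
\end{proof}

Appendix~\ref{app:compare} checks that this improves the bound of~\cite{KORT} for
every $\gamma$ and every choice of their cutoff.

\subsection{The order is tight}

\begin{proposition}\label{prop:tight}
If $\gamma\le1$, a $\gamma$-biased student with budget at least
$\lfloor1/\sqrt\gamma\rfloor$ has $V\ge\frac12-\frac34\sqrt\gamma$.
\end{proposition}
\begin{proof}
She could apply to $j=\lfloor1/\sqrt\gamma\rfloor$ evenly spaced schools, at a cost
of at most $\gamma/4$ each. The portfolio she chooses therefore satisfies
\[
  V\ge U_\gamma\ge\frac12-\frac1{2(j+1)}-\frac{\gamma j}4
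  \ge\frac12-\frac34\sqrt\gamma. \qedhere
\]
\end{proof}

So as $\gamma\to0$, a biased student with unlimited applications loses
$\Theta(\sqrt\gamma)$, and the least valid $k(\gamma)$ is $\Theta(1/\sqrt\gamma)$.

\section{Conclusion}

The limit on a biased student's payoff follows from one feature of her behavior:
she keeps no application that she would rather withdraw. Theorems~\ref{thm:main}
and~\ref{thm:sharp} use optimality only through Lemma~\ref{lem:withdraw}. They
therefore also apply to a student who starts from an arbitrary list and prunes it
until no single withdrawal helps. Finer questions about where the applications
fall, such as the overshooting studied in \cite[Section~7]{KORT}, are separate from
this theorem, and we have not revisited them.

Two questions remain. Our bounds place the coefficient of $\sqrt\gamma$ in the loss
asymptotically between $1/9$ and $3/4$, and it would be good to have an equally
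short argument for its exact value. It would also be interesting to find a
substitute for the telescoping sum when admissions decisions are only partly
correlated.

\appendix
\section{Comparison with the earlier constants}\label{app:compare}

Nothing here is used in the proofs above. Put $t=1/\sqrt\gamma$. For a cutoff
$0<c\le\frac23$, the proof in~\cite{KORT} bounds the number of schools above $c$
by a quantity $m$, and concludes that $1/(1-2V)\le(m+1)/(1-c)^2$. Here
\[
  m+1=A+\frac{(2/3-c)\,t}{c\sqrt{1-c}},
  \qquad
  A=\begin{cases}3,& t\le\sqrt3,\\ 3+t^2/3,& t>\sqrt3.\end{cases}
\]
For $\gamma<\frac13$ we have $m+1>1/(3\gamma)$, so the loss $\frac12-V$ guaranteed
by that proof is less than $3\gamma/2$.

In both cases $A>\frac98+t$, because $\sqrt3<\frac{15}8$ and the quadratic
$t^2/3-t+\frac{15}8$ has no real root. Using $\sqrt{1-c}\le1$, we get
$m+1>\frac98+\frac{2t}{3c}$. Since $c(1-c)^2\le\frac4{27}$,
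\[
  \frac{m+1}{(1-c)^2}>\frac98+\frac{2t}{3c(1-c)^2}\ge\frac98+\frac{9t}2 .
\]
So~\eqref{eq:sharp} is strictly stronger for all $\gamma$ and $c$.

The threshold $h(\gamma)$ in Corollary~\ref{cor:sparse} is also at least as good as
the one in \cite[Section~5.1]{KORT}. Theirs equals $1-\gamma$ for
$\gamma<\frac12$, equals $(1-\gamma+\gamma^2)/(3\gamma)$ for
$\frac12\le\gamma<2$, and is at least $(1+2\gamma)/(6\gamma)$ for $\gamma\ge2$. The
last two expressions are at least $1/(4\gamma)$.

Finally, Proposition~\ref{prop:sum} bounds the number of schools above $c$ by
$2/(c\sqrt\gamma)$. This is smaller than the intermediate count $m$ when $c$ is
fixed and $\gamma$ is small, though not for all parameters.

\end{document}
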